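\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathdots,xcolor,ytableau}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\definecolor{gray}{RGB}{225,225,225}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{{\bf k}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\Om}{O^{\mathfrak m}}
\newcommand{\ep}{\varepsilon}
\ytableausetup{centertableaux,boxsize=1.2em}

\title{Odd sum formulas for checkerboard style\\ Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmann and Yamasaki found ribbons whose Schur multiple zeta values, with $1$ and $3$ arranged as on a checkerboard, are rational multiples of odd single zeta values. We show that their formulas are the lowest weight cases of sum formulas over all odd entries. We prove a $q$-analogue and extend both to skew shapes. For motivic multiple zeta values we determine all weightings of the entries for which these ribbons have such sum formulas. We also determine all connected shapes whose $1$--$3$ value is a polynomial in $\pi^2$, a polynomial in odd zeta values, or a multiple of one odd zeta value.

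\smallskip\noindent{\bf 2020 Mathematics Subject Classification:} 11M32, 05E05.
\end{abstract}

\section{Introduction}

This paper is about sums of Schur multiple zeta values that equal odd single zeta values. Schur multiple zeta values were defined in \cite{NPY}. They extend the multiple zeta values
\[
\zeta(k_1,\dots,k_d)=\sum_{0<m_1<\dots<m_d}\frac1{m_1^{k_1}\cdots m_d^{k_d}}\qquad(k_d\ge2)
\]
by placing the exponents in a skew Young diagram, with summation variables that increase weakly along rows and strictly down columns. Bachmann and Yamasaki \cite{BY} proved
\begin{equation}\label{eq:BY}
\zeta\left(\,{\footnotesize\begin{ytableau}
\none&\none&\none&1\\ \none&\none&\iddots&*(gray)3\\ \none&1&\iddots\\ 1&*(gray)3
\end{ytableau}}\,\right)=\frac2{4^n}\zeta(4n+1),\qquad
\zeta\left(\,{\footnotesize\begin{ytableau}
\none&\none&1&*(gray)3\\ \none&\iddots&*(gray)3\\ 1&\iddots\\ *(gray)3
\end{ytableau}}\,\right)=\frac1{4^n}\zeta(4n+3),
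\end{equation}
and deduced that stairs filled in this way are determinants in odd zeta values. We call these two ribbons $A_n$ and $B_n$. Bachmann and Charlton \cite{BC} then showed that every $1$--$3$ checkerboard gives a polynomial in single zeta values. They also found sufficient conditions for only odd, or only even, zeta values to occur.

We allow all odd entries. For a diagram $D$ with white and black (shaded) boxes, let $O_j(D)$ be the sum of the Schur multiple zeta values of shape $D$ whose entries are odd, are at least $3$ in the black boxes, and add up to $2j$ more than in the $1$--$3$ filling. Our main formulas (Theorem \ref{thm:rib}) are
\begin{equation}\label{eq:main}
\begin{split}
O_j(A_n)&=\frac1{4^n}\,\frac{2n+j}{n+j}\binom{n+j}{j}\zeta(4n+2j+1)\qquad(n\ge1,\ j\ge0),\\
O_j(B_n)&=\frac1{4^n}\binom{n+j}{j}\zeta(4n+2j+3)\qquad(n\ge0,\ j\ge0).
\end{split}
\end{equation}
The case $j=0$ is \eqref{eq:BY}. A new case is
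\[
\zeta\left(\,{\footnotesize\begin{ytableau}3&*(gray)3\\ *(gray)3\end{ytableau}}\,\right)
+\zeta\left(\,{\footnotesize\begin{ytableau}1&*(gray)5\\ *(gray)3\end{ytableau}}\,\right)
+\zeta\left(\,{\footnotesize\begin{ytableau}1&*(gray)3\\ *(gray)5\end{ytableau}}\,\right)=\frac12\zeta(9).
\]
The formulas \eqref{eq:main} are related to \eqref{eq:BY} as the Bowman--Bradley theorem \cite{BB} is related to the evaluation of $\zeta(\{1,3\}^n)$. Sums without a parity condition were studied in \cite{BKSYY}.

We also prove that \eqref{eq:main} holds, without the factor $4^{-n}$, for $q$-analogues in Okounkov's model. That proof uses only telescoping sums, so letting $q\to1$ gives an elementary proof of \eqref{eq:BY}, which was asked for in \cite{BY}. For every shape with black corners, $O_j(D)$ and its $q$-analogue are coefficients of an explicit determinant in single zeta values (Theorem \ref{thm:all}).

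Two converse theorems show that these results are sharp. They are stated for motivic multiple zeta values, since their real versions involve open irrationality questions.
\begin{itemize}
\item Give an entry $k$ an arbitrary rational weight $f_k$ in a white box and $g_k$ in a black box. Suppose the weighted sums over the single hook $B_1$ are multiples of single zeta values. Then, up to scaling, they are the sums in \eqref{eq:main}, or else $f_k=g_k$ and only even entries occur (Theorem \ref{thm:weights}).
\item The sufficient conditions of Bachmann and Charlton are necessary for connected shapes. In particular, $A_n$ and $B_n$ are the only connected $1$--$3$ checkerboards that give an odd single zeta value (Theorem \ref{thm:shapes}).
\end{itemize}

\section{Schur multiple zeta values}

\subsection{Notations}\label{sec:not}

A \emph{diagram} is a finite set $D\subset\Z^2$ of boxes that is convex for the product order. The box $(i,j)$ lies in row $i$ and column $j$. Its \emph{content} is $j-i$, and the boxes of one content form a \emph{diagonal}, ordered from top left to bottom right. A \emph{corner} is a box with no right and no lower neighbour in $D$. For a filling $\kk=(k_{ij})$ by positive integers that are at least $2$ in the corners, consider
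\begin{equation}\label{eq:def}
\sum_{(m_{ij})}\ \prod_{(i,j)\in D}\varphi_{k_{ij}}(m_{ij}),
\end{equation}
where $(m_{ij})$ runs over the semi-standard tableaux of shape $D$. We use three versions of this sum.

For $\varphi_k(m)=m^{-k}$ it is the Schur multiple zeta value $\zeta(\kk)>0$.

The $q$-analogue $\zeta_q(\kk)\in\Z[[q]]$ is obtained from
\[
\varphi_k(m)=\frac{q^{km/2}}{(1-q^m)^k}\quad(k\text{ even}),\qquad
\varphi_k(m)=\frac{q^{(k-1)m/2}(1+q^m)}{(1-q^m)^k}\quad(k\text{ odd}).
\]
These are Okounkov's functions \cite{O}, with the same formula used for $k=1$.

For $\varphi_k(m)=X_m^k$, with indeterminates $X_m$, the sum is a quasi-symmetric function. Let $\mathcal H$ be the graded algebra of motivic multiple zeta values $\zm(k_1,\dots,k_d)$ of \cite{Br}. These satisfy the regularized double shuffle relations (see \cite{Ra,F}). Hence there is a ring homomorphism from quasi-symmetric functions to $\mathcal H$ that sends $\sum_{m_1<\dots<m_d}X_{m_1}^{k_1}\cdots X_{m_d}^{k_d}$ to $\zm(k_1,\dots,k_d)$ if $k_d\ge2$, and sends $\sum X_m$ to $0$. We write $\zm(\kk)$ for the image of \eqref{eq:def}. The period map $\mathcal H\to\mathbb R$ sends it to $\zeta(\kk)$. By \cite[\S3.2]{Br} we have $\zm(2n)\in\Q\,\zm(2)^n$, and $\zm(2),\zm(3),\zm(5),\zm(7),\dots$ are algebraically independent.

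\subsection{Checkerboard style sums}

A box is \emph{black} if $i+j$ is even and \emph{white} otherwise. A \emph{checkerboard} is a diagram whose corners are all black. Named shapes are translated so that this holds. The three versions of the odd sum are written $O_j(D)$, $O^q_j(D)$ and $\Om_j(D)$.

The \emph{pieces} of $D$ are the connected components of its intersections with the zigzags $\{(i,j)\mid i+j\in\{2e-1,2e\}\}$, $e\in\Z$. As the content increases, a zigzag goes up from a black box and right from a white box. The boxes of smallest and largest content in a piece are its \emph{start} and \emph{end}, and we use the same words for their contents. There are four types, the \emph{primitive ribbons} of \cite{BY}:
\[
\begin{array}{c|cccc}
&A_n&B_n&S_n&S^\star_n\\\hline
\text{start, end}&\text{white, white}&\text{black, black}&\text{black, white}&\text{white, black}\\
\text{boxes}&2n+1&2n+1&2n&2n
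\end{array}
\]
The following is immediate from convexity.

\begin{lemma}\label{lem:ends}
A black box is a start (an end) exactly when it has no left (upper) neighbour, and it is then the first box of its diagonal. A white box is a start (an end) exactly when it has no lower (right) neighbour, and it is then the last box of its diagonal.
\end{lemma}

Let $f,g$ be functions on the positive integers with values in a commutative ring. Give a semi-standard tableau the product of the weights $f(m_{ij})$ over white boxes and $g(m_{ij})$ over black boxes. Let $Z_N(D)$ be the sum of these products over all tableaux with entries at most $N$. For $p\le p'$ let $R_N[p,p']$ be $Z_N$ of the part of a zigzag with contents $p,\dots,p'$. Put $R_N[p,p-1]=1$, and $R_N[p,p']=0$ for $p'<p-1$.

\begin{prop}[{\cite[Section 2]{BC}, after Hamel and Goulden \cite{HG}}]\label{prop:HG}
If the pieces of $D$ have the content intervals $[p_1,p_1'],\dots,[p_r,p_r']$, then
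\[
Z_N(D)=\det\big(R_N[p_i,p'_j]\big)_{1\le i,j\le r}.
\]
\end{prop}

This is stated there for connected $D$. Different components are separated by an empty diagonal, so in general the matrix is block triangular with one block for each component, and the formula remains true.

\section{Ribbons}

\subsection{Primitive ribbons}

In each of the three settings of Section \ref{sec:not}, put
\begin{equation}\label{eq:fg}
f=\sum_{j\ge0}u^j\varphi_{2j+1},\qquad g=\sum_{j\ge0}u^j\varphi_{2j+3},\qquad
\lambda=\kappa\sum_{j\ge0}u^j\varphi_{2j+4},
\end{equation}
where $\kappa=1$ for the $q$-analogue and $\kappa=\frac14$ otherwise. For a checkerboard $D$, removing the bound $N$ turns $Z_N(D)$ into $\sum_jO_j(D)u^j$. We denote this series by $A(n)$, $B(n)$, $S(n)$, $S^\star(n)$ for the four primitive ribbons, with $S(0)=S^\star(0)=1$.

\begin{thm}\label{thm:rib}
For real and motivic values and for the $q$-analogue we have
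\begin{gather*}
A(n)=\sum_{m\ge1}\big(f(m)+\varphi_1(m)\big)\lambda(m)^n\quad(n\ge1),\qquad
B(n)=\sum_{m\ge1}g(m)\lambda(m)^n\quad(n\ge0),\\
\sum_{n\ge0}S(n)z^n=\prod_{m\ge1}\frac1{1-z\lambda(m)},\qquad
\sum_{n\ge0}S^\star(n)z^n=\prod_{m\ge1}\frac{1+zf(m)g(m)}{1-z\lambda(m)}.
\end{gather*}
\end{thm}

Since $\varphi_k\varphi_2=\varphi_{k+2}$, the summands in the first line are
\[
\kappa^n\varphi_{4n+1}\big((1-u\varphi_2)^{-n-1}+(1-u\varphi_2)^{-n}\big)\qquad\text{and}\qquad\kappa^n\varphi_{4n+3}(1-u\varphi_2)^{-n-1}.
\]
The coefficient of $u^j$ gives \eqref{eq:main}, its motivic version and its $q$-analogue.

We first express the four ribbons through one product of matrices.

\begin{lemma}\label{lem:M}
For arbitrary $f,g$ let $T(m)=\left(\begin{smallmatrix}1&zf(m)\\ g(m)&1\end{smallmatrix}\right)$ and $M=T(1)T(2)\cdots T(N)$. Put $\mathcal A=\sum_{n\ge0}Z_N(A_n)(-z)^n$, and define $\mathcal B,\mathcal S,\mathcal S^\star$ likewise. Then
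\[
z\mathcal A=\frac{M_{12}}{M_{11}},\qquad \mathcal B=\frac{M_{21}}{M_{11}},\qquad
\mathcal S=\frac1{M_{11}},\qquad \mathcal S^\star=\frac{\det M}{M_{11}}.
\]
\end{lemma}

\begin{proof}
Let $\binom{\alpha_{m-1}}{\beta_{m-1}}=T(m)\binom{\alpha_m}{\beta_m}$ for $1\le m\le N$. This is equivalent to
\[
\alpha_m=\alpha_0-z\sum_{1\le k\le m}f(k)\beta_k,\qquad \beta_m=\beta_N+\sum_{m<k\le N}g(k)\alpha_k .
\]
Substituting these equations into each other repeatedly produces the semi-standard fillings of zigzags, read from the top right. So $\alpha_N=\mathcal S\alpha_0-z\mathcal A\beta_N$ and $\beta_0=\mathcal B\alpha_0+\mathcal S^\star\beta_N$. Now solve $\binom{\alpha_0}{\beta_0}=M\binom{\alpha_N}{\beta_N}$ for $\alpha_N$ and $\beta_0$, and compare.
\end{proof}

As $\det M=\prod_{m\le N}(1-zf(m)g(m))$, it remains to find $M_{11}$, $M_{21}$ and $M_{12}$.

\subsection{Primitive ribbons for the $q$-analogue}

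We solve the recurrence of Lemma \ref{lem:M} explicitly. The solution is modelled on very-well-poised hypergeometric series, and the telescoping is in the spirit of the Markov--WZ method (see \cite{HP}).

\begin{proof}[Proof of Theorem \ref{thm:rib} for $\zeta_q$]
Put $s(t)=q^{-t/2}-q^{t/2}$, $c(t)=q^{-t/2}+q^{t/2}$ and
\[
x_t=s(t)^2,\qquad y_t=x_t-u,\qquad d_t=y_t+z/x_t .
\]
Then $\varphi_1=c/s$, $f=sc/y$, $g=c/(sy)$, $\lambda=1/(xy)$ and $d=y(1+z\lambda)$.

We work with Laurent series in $q^{1/2}$ over $\Q[u,z^{\pm1},\ep]/(\ep^2)$, and allow $t\in\Z+\Z\ep$ by setting $q^{\mp\ep/2}=1\pm\ep/2$. Thus $s(\ep)=\ep$ and $x_{m+\ep}=x_m+\ep s(m)c(m)$. For an integer $m\ge0$, the symbol $\sum_{(m)}$ denotes a sum over $k\in\{1+\ep,2+\ep,\dots\}$ with $l=k+m$. Put
\[
\omega=\frac1{d_kd_{k+1}\cdots d_l},\qquad w_m=\frac1{d_{1+\ep}\cdots d_{m+\ep}},\qquad w_0=1,
\]
\[
a_m=w_m+z\sum_{(m)}\Big(\frac1{x_k}-\frac1{x_l}\Big)\omega,\qquad
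b_m=\frac\ep z\,w_m+\sum_{(m)}\frac{s(k+l)}{s(k)s(l)}\,\omega .
\]
All sums here and below converge $q$-adically, because $1/d_{n+\ep}=O(q^n)$. We claim that for $m\ge1$
\begin{equation}\label{eq:rec}
a_{m-1}=y_ma_m+zs(m)c(m)\,b_m,\qquad b_{m-1}=y_mb_m+\frac{c(m)}{s(m)}\,a_m .
\end{equation}

For $l=k+m$ one checks directly that $x_l-x_k=s(k+l)s(m)$ and $x_k+x_l-x_m=s(k)s(l)c(m)$. Hence
\begin{equation}\label{eq:key}
x_ld_l-x_kd_k=(x_l-x_k)\big(y_m+s(k)s(l)c(m)\big).
\end{equation}
Extending the interval $[k,l]$ by one step, to the right for $\theta_1$ and to the left for $\theta_2$, gives
\begin{equation}\label{eq:shift}
\sum_{(m-1)}\big(\theta_1(k)+\theta_2(l)\big)\omega=\theta_2(m+\ep)w_m+\sum_{(m)}\big(\theta_1(k)d_l+\theta_2(l)d_k\big)\omega .
\end{equation}
We use this three times. With $\theta_1(k)=1/x_k$ and $\theta_2(l)=-1/x_l$ we get
\[
a_{m-1}=y_{m+\ep}w_m+z\sum_{(m)}\frac{x_ld_l-x_kd_k}{x_kx_l}\,\omega .
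\]
By \eqref{eq:key} this is the first equation of \eqref{eq:rec}. With $\theta_1=1$ and $\theta_2=-1$ we get
\begin{equation}\label{eq:am}
a_m=\sum_{(m)}(x_l-x_k)\,\omega .
\end{equation}
Finally take $\theta_1(k)=\frac{s(k+m)}{s(k)s(m)}$ and $\theta_2(l)=-\frac{s(l-m)}{s(l)s(m)}$. They equal $\frac12(\frac cs(k)+\frac cs(m))$ and $\frac12(\frac cs(l)-\frac cs(m))$, so their sum is $\frac{s(k+l)}{s(k)s(l)}$ for all $k,l$. Since $\theta_2(m+\ep)=-\ep/x_m$, we get
\[
b_{m-1}=\frac\ep z\,y_mw_m+\sum_{(m)}\frac{x_ld_l-x_kd_k}{s(k)s(l)s(m)}\,\omega .
\]
By \eqref{eq:key} and \eqref{eq:am} this is the second equation of \eqref{eq:rec}.

The vectors $V_m=y_1\cdots y_m\binom{a_m}{b_m}$ therefore satisfy $V_{m-1}=T(m)V_m$, and so $V_0=MV_N$. We have $a_0=1$ and $b_0\equiv\sum_m g(m)/(1+z\lambda(m))$ modulo $\ep$. Moreover $d_{m+\ep}=d_m(1+\ep h(m))$, where
\[
h=\frac{sc\,(1-z/x^2)}{d}=\frac{f+\varphi_1}{1+z\lambda}-\varphi_1 .
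\]
In $\sum_{(N)}$ we have $y_1\cdots y_N\,\omega=O(q^N)$. With $P_N=\prod_{m\le N}(1+z\lambda(m))$ it follows that
\[
V_N=\frac1{P_N}\Big(1-\ep\sum_{m\le N}h(m)\Big)\binom1{\ep/z}+O(q^N).
\]
The entries of $M$ contain no negative powers of $q$. Comparing the coefficients of $1$ and $\ep$ in $V_0=MV_N$ gives, modulo $q^N$,
\begin{equation}\label{eq:Mq}
M_{11}\equiv P_N,\qquad \frac{M_{21}}{M_{11}}\equiv\sum_{m\ge1}\frac{g(m)}{1+z\lambda(m)},\qquad
\frac{M_{12}}{M_{11}}\equiv z\sum_{m\le N}h(m).
\end{equation}
Apply Lemma \ref{lem:M}, compare powers of $z$ and let $N\to\infty$.
\end{proof}

\subsection{Primitive ribbons for multiple zeta values}

The real formulas follow by letting $q\to1$ (see Section \ref{sec:disc}). For the converse theorems we need them in $\mathcal H$. The argument below is an algebraic form of the factorization into two hypergeometric functions used in \cite{BBBL} and \cite{BY}; compare also \cite{BB}.

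For a word $w$ in $0,1$ let $I(w)=I^{\mathfrak m}(0;w;1)$ be the motivic iterated integral of \cite{Br}. It is multiplicative for the shuffle product. We have $\zm(k_1,\dots,k_d)=I(10^{k_1-1}\cdots10^{k_d-1})$ for $k_d\ge2$. By the regularized double shuffle relations, this also holds for the regularization of Section \ref{sec:not} if the index ends in exactly one $1$. By \cite[Lemma 3.8]{Br} and duality,
\begin{equation}\label{eq:Brown}
\sum_{n\ge0}I(0(10)^n)t^n=\sum_{n\ge0}I((10)^n1)t^n=P(t)H(t),
\end{equation}
where $P(t)=\sum_{n\ge0}\zm(\{2\}^n)t^n$ and $H(t)=2\sum_{n\ge1}\zm(2n+1)(-t)^n$.

\begin{proof}[Proof of Theorem \ref{thm:rib} for $\zm$ and $\zeta$]
For operators $E_0,E_1$ acting on the right put $\Phi=\sum_wI(w)E_w$, where $E_w$ is the product along the word. On a plane with basis $v_0,v_1$ let $v_0E_1=tv_1$, $v_1E_0=v_0$ and $v_0E_0=v_1E_1=0$. Then \eqref{eq:Brown} gives
\[
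v_0\Phi_t=P(t)\big(v_0+tH(t)v_1\big),\qquad v_1\Phi_t=P(t)H(t)v_0+(\cdots)v_1 .
\]
Take two such planes with parameters $t_1,t_2$, and let $E_i$ act on their tensor product by $E_i\otimes1+1\otimes E_i$. The shuffle product formula gives $\Phi=\Phi_{t_1}\otimes\Phi_{t_2}$.

Put $u=-t_1-t_2$, $z=4t_1t_2$ and $v_{ij}=v_i\otimes v_j$. Let $\mu$ be the linear form with $\mu(v_{10})=t_2$, $\mu(v_{01})=t_1$ and $\mu(v_{00})=\mu(v_{11})=0$. An entry $k$ of an index acts by $L_k=E_1E_0^{k-1}$. For $v$ in the span of $v_{10},v_{01}$ we have
\begin{gather*}
v_{00}L_1=t_1v_{10}+t_2v_{01},\qquad v_{00}L_2=-u\,v_{00},\\
vL_1=\mu(v)v_{11},\qquad vL_2=\mu(v)(v_{10}+v_{01}),\qquad vL_3=2\mu(v)v_{00}.
\end{gather*}
All other products vanish; in particular $v_{11}L_k=0$. Note that $\mu(v_{00}L_1)=z/2$ and $\mu(v_{10}+v_{01})=-u$.

On the other hand, let $M$ be the product in Lemma \ref{lem:M} over all $m\ge1$, mapped to $\mathcal H[[u,z]]$. Then $\tilde M=P(-u)M$ is the image of
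\[
\prod_{m\ge1}\begin{pmatrix}1-uX_m^2&zX_m\\X_m^3&1-uX_m^2\end{pmatrix}.
\]
Its entries are sums over indices in $1,2,3$ in which $1$ and $3$ alternate, with a factor $z$ for each $1$ and a factor $-u$ for each $2$. By the rules above, $\tilde M_{11}$ is the $v_{00}$-coordinate of $v_{00}\Phi$, and $\frac12\tilde M_{12}=\mu(v_{00}\Phi)$. Since $(v_{10}-v_{01})E_0=0$, the $v_{00}$-coordinate of $(v_{10}-v_{01})\Phi$ is $2(t_2-t_1)\tilde M_{21}$. Hence
\[
M_{11}=\frac{P(t_1)P(t_2)}{P(-u)},\qquad
\frac{M_{21}}{M_{11}}=\frac{H(t_1)-H(t_2)}{2(t_2-t_1)},\qquad
\frac{M_{12}}{zM_{11}}=\frac{H(t_1)+H(t_2)}2 .
\]
Now $(1+t_1X_m^2)(1+t_2X_m^2)=(1-uX_m^2)(1+z\lambda(m))$. So the three right-hand sides are the images of
\[
\prod_m(1+z\lambda),\qquad \sum_m\frac g{1+z\lambda},\qquad \sum_m\Big(\frac{f+\varphi_1}{1+z\lambda}-2\varphi_1\Big).
\]
Lemma \ref{lem:M} gives the motivic formulas, and the period map gives the real ones.
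\end{proof}

\section{Stairs and other shapes}

\subsection{Determinant formulas}

Let $R[p,p']$ be $R_N[p,p']$ for the weights \eqref{eq:fg}, with the bound $N$ removed.

\begin{thm}\label{thm:all}
Let $D$ be a checkerboard whose pieces have the content intervals $[p_i,p_i']$. Then
\begin{equation}\label{eq:det}
\sum_{j\ge0}O_j(D)u^j=\det\big(R[p_i,p'_k]\big)_{i,k},
\end{equation}
and each nonzero entry is one of the series evaluated in Theorem \ref{thm:rib}. In particular, $O_j(D)$ is a polynomial in the $\zeta(k)$, $k\ge2$, with rational coefficients. The same holds for $\zm$ and $\zeta_q$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:ends}, a white start and a white end of the same content would be one box, and this box would be a corner. So the divergent ribbon $A_0$ does not occur in Proposition \ref{prop:HG}, and we may remove the bound $N$. The product $\varphi_1\varphi_3$ equals $\varphi_2^2$, or $\varphi_2+4\varphi_2^2$ for the $q$-analogue. So the coefficients of $S(n)$ and $S^\star(n)$ are symmetric functions in the $\varphi_2(m)$, and hence polynomials in even zeta values.
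\end{proof}

\begin{example}
Let $\delta_N=(N,N-1,\dots,1)$ and $\delta_0=\delta_{-1}=\emptyset$. All pieces of a stair $\delta_N/\mu$ have type $B$, so all its odd sums are polynomials in odd zeta values. For $-1\le n<N$ with $n\equiv N\pmod 2$, the pieces of $\delta_N/\delta_n$ are $B_{n+1},B_{n+3},\dots,B_{N-1}$, centred on one diagonal. Hence
\[
\sum_{j\ge0}O_j(\delta_N/\delta_n)u^j=\det\big(B(n+i+k-1)\big)_{1\le i,k\le(N-n)/2}.
\]
For $u=0$ these are Hankel determinants of \cite{BY}. The coefficient of $u$ gives, for instance,
\[
O_1(\delta_3)=\tfrac1{16}\big(3\zeta(3)\zeta(13)+\zeta(5)\zeta(11)-4\zeta(7)\zeta(9)\big).
\]
\end{example}

\subsection{Shapes giving only even or only odd zeta values}

\begin{thm}\label{thm:shapes}
Let $D$ be a nonempty connected checkerboard.
\begin{enumerate}[i)]
\item $\Om_0(D)\in\Q[\zm(2)]$ if and only if all pieces have type $S$ or all have type $S^\star$.
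\item $\Om_0(D)\in\Q[\zm(3),\zm(5),\dots]$ if and only if all pieces have type $A$ or all have type $B$.
\item $\Om_0(D)$ is a rational multiple of some $\zm(2k+1)$ if and only if $D$ is some $A_n$ or $B_n$.
\end{enumerate}
In each case every $\Om_j(D)$ then has the same property.
\end{thm}

The ``if'' parts and the last sentence follow from Theorem \ref{thm:all}. For real values and $j=0$ they are due to \cite{BY} and \cite[Section 4]{BC}.

For the converses put $u=0$ and $F(D)=\Om_0(D)$. By \eqref{eq:det}, $F(D)$ is a polynomial in the independent variables $\varpi=\zm(2)$, $A(1),A(2),\dots$ and $B(0),B(1),\dots$. Both $S(n)$ and $S^\star(n)$ are positive multiples of $\varpi^{2n}$.

A \emph{positive combination} is a nonempty sum of values $F(D)$, where the checkerboards $D$ may be disconnected or empty. It is nonzero, because its period is positive. An interval $[p,p']$ from a start $p$ to an end $p'\ge p$ is \emph{active} if all diagonals $p,\dots,p'$ meet $D$. By block triangularity, the entry of an inactive interval has cofactor $0$.

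\begin{lemma}\label{lem:strip}
Suppose some diagram in a positive combination $G$ has an active interval of type $A$ or $B$. Then the derivative of $G$ with respect to a suitable $A(n)$ or $B(n)$ is a positive combination. Each of its diagrams arises from a diagram of $G$ by deleting one piece of type $A$ or $B$.
\end{lemma}

\begin{proof}
We treat type $B$. Type $A$ is the same, with the last boxes of the diagonals in place of the first. Let $2n+1$ be the smallest length of an active interval of type $B$ in any diagram of $G$, and let $[p,p']$ be such an interval of $D$. By minimality there is no black start in $(p,p']$ and no black end in $[p,p')$.

The first boxes of the diagonals $p,\dots,p'$ form a path $\theta$ with steps up or right. A step right from a black box would make that box an end. A step up from a white box would lead to a black start. So $\theta$ follows a zigzag, and by Lemma \ref{lem:ends} it is a piece. No box of $D\setminus\theta$ is a left or upper neighbour of a box of $\theta$, so $D\setminus\theta$ is a diagram. Its pieces are the other pieces of $D$. None of them is $A_0$, so it is a checkerboard.

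Thus every active occurrence of $B(n)$ in \eqref{eq:det} is a diagonal entry, with cofactor $F(D\setminus\theta)$. The derivative $\partial G/\partial B(n)$ is the sum of these cofactors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shapes}]
i) If $F(D)\in\Q[\varpi]$, Lemma \ref{lem:strip} shows that $D$ has no active interval of type $A$ or $B$. Since $D$ is connected, a start $p$ and an end $p'\ge p$ always have different colours. Applying this to the smallest start shows that all ends have one colour. Applying it to the largest end shows that all starts have the other.

ii) Suppose $F(D)$ does not involve $\varpi$. Apply Lemma \ref{lem:strip} as long as possible. We reach a positive combination that involves none of the variables. It is homogeneous and nonzero, so it has weight $0$ and its diagrams are empty. Hence all pieces of $D$ have type $A$ or $B$. Assume that both types occur.

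Consider two pieces of type $B$ on different zigzags. The start and end of the lower one are first boxes of their diagonals, so they lie outside the interval of the upper one. Therefore the intervals of the pieces of type $B$ are pairwise nested or disjoint. The submatrix of \eqref{eq:det} belonging to these pieces is thus block triangular, with one block for each maximal interval. In such a block the maximal piece gives the unique longest entry.

Order monomials in the $A(n),B(n)$ lexicographically, with variables of larger weight first. By induction, the leading term of the determinant of this submatrix is the product of its diagonal entries. The same is true for type $A$, and after deleting some of the pieces.

Say that a piece $X$ of type $B$ \emph{touches} a piece $Y$ of type $A$ if their intervals overlap or are adjacent. Such pairs exist because $D$ is connected. Let $L$ be the maximum of $|X|+|Y|$ over them.

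Let $r$ be the number of pieces, and consider a nonzero term of the determinant of degree $r-2$ in the $A(n),B(n)$. Its two remaining entries are $R[p,t']$ and $R[t,p']$, with $p,p'$ black and $t,t'$ white. They satisfy
\[
p\le t'+1,\qquad t\le p'+1,
\]
and their product is a positive multiple of $\varpi^\ell$, where $\ell=(p'-p+1)+(t'-t+1)$.

If $p\le p'$, then $R[p,p']$ together with the entries of type $B$ in our term forms a nonzero term of the submatrix above. So $[p,p']$ lies in the interval of a piece $X$ of type $B$. Likewise, if $t\le t'$, then $[t,t']$ lies in the interval of a piece $Y$ of type $A$. If both hold, $X$ touches $Y$ and $\ell\le|X|+|Y|\le L$. If $p'<p$, then $t\le p'+1\le p-1\le t'$. So $Y$ exists and touches the piece ending at $p'$, and $\ell<|Y|<L$. The case $t'<t$ is symmetric.

Hence $\ell=L$ only if $[p,p']$ and $[t,t']$ are the intervals of a touching pair with $|X|+|Y|=L$. The part of degree $r-2$ in the coefficient of $\varpi^L$ in $F(D)$ is therefore
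\[
-\sum_{(X,Y)}c_{X,Y}\,\Delta_{X,Y},\qquad c_{X,Y}>0,
\]
summed over these pairs. Here $\Delta_{X,Y}$ is the product of the determinants for the pieces of type $B$ other than $X$ and for those of type $A$ other than $Y$. Each $\Delta_{X,Y}$ has leading coefficient $1$, so the sum is nonzero. This is a contradiction.

iii) By ii), $F(D)$ is homogeneous of degree $r$ in the odd zeta values. So $r=1$.
\end{proof}

\section{Other entries}

Let $f=\sum_{k\ge1}f_kx^k$ and $g=\sum_{k\ge2}g_kx^k$ be nonzero formal series over $\Q$. For a checkerboard $D$ put
\[
W_w(D)=\sum_{\kk}\ \prod_{\text{white}}f_{k_{ij}}\prod_{\text{black}}g_{k_{ij}}\cdot\zm(\kk),
\]
where $\kk$ runs over the fillings of $D$ with sum $w$ and entries at least $2$ in the black boxes.

\begin{thm}\label{thm:weights}
The following are equivalent.
\begin{enumerate}[i)]
\item $W_w(B_1)\in\Q\,\zm(w)$ for all $w$.
\item $W_w(D)\in\Q\,\zm(w)$ for all $w$ and all $D=A_n,B_n,S_n,S_n^\star$ with $n\ge1$.
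\item After multiplying $f$ and $g$ by nonzero constants, either $f=g$ is an even series, or
\[
f=\frac x{1-ux^2},\qquad g=\frac{x^3}{1-ux^2}\qquad\text{for some }u\in\Q .
\]
\end{enumerate}
\end{thm}

For $f=x^a$ and $g=x^b$, this says that the hook $B_1$ with entries $a,b$ gives a motivic single zeta value only when $(a,b)=(1,3)$ or $a=b$ is even. Other pairs $(a,b)$ were asked about in \cite[Section 5]{BY}.

In the rest of this section we write $\zeta$ for $\zm$. We extend it multilinearly to series, weight by weight, with $x^k$ standing for the entry $k$. Ordering the three summation variables gives
\[
W(f,g):=\sum_wW_w(B_1)=2\zeta(f,g,g)+\zeta(f,g^2)+\zeta(fg,g).
\]
Put $Y(a,b)=W(x^a,x^b)$.

For odd $r\ge3$ choose a linear form $\ell_r$ on the weight $r$ part of $\mathcal H$ that vanishes on products and has $\ell_r(\zeta(r))=1$. By \cite[\S3.1]{Br} there is a derivation $\partial_r$ of $\mathcal H$ that maps $I^{\mathfrak m}(a_0;a_1,\dots,a_w;a_{w+1})$ to
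\begin{equation}\label{eq:Dr}
\sum_{p=0}^{w-r}\ell_r\big(I^{\mathfrak m}(a_p;a_{p+1},\dots,a_{p+r};a_{p+r+1})\big)\,
I^{\mathfrak m}(a_0;a_1,\dots,a_p,a_{p+r+1},\dots,a_w;a_{w+1}).
\end{equation}
It satisfies $\partial_r\zeta(w)=\delta_{r,w}$. A subword contributes only if $a_p\ne a_{p+r+1}$, and exchanging these endpoints changes the sign. We have $I(0^r)=0$ and $I(0^i10^{r-1-i})=(-1)^i\binom{r-1}i\zeta(r)$. Collecting the subwords with exactly one $1$ gives the familiar formula, modulo depth at most $d-2$,
\[
\partial_r\zeta(k_1,\dots,k_d)\equiv\delta_{k_1,r}\,\zeta(k_2,\dots,k_d)+\sum_{k_i+k_{i+1}\ge r+2}c_r(k_i,k_{i+1})\,\zeta(\dots,k_i+k_{i+1}-r,\dots),
\]
where $c_r(k,l)=(-1)^k\binom{r-1}{k-1}-(-1)^l\binom{r-1}{l-1}$. Define
\[
e_r(k,l)=\delta_{k,r}+c_r(k,l),\qquad \mathcal E_rh=\sum_{k+l\ge r+2}e_r(k,l)\,h_kg_l\,x^{k+l-r}.
\]
Since $c_r$ is antisymmetric, $\partial_r\zeta(f,g,g)\equiv\zeta(\mathcal E_rf,g)$ modulo depth at most one. Applying a second derivation, we obtain in all positive weights
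\begin{equation}\label{eq:EE}
\partial_s\partial_rW(f,g)=2\,\zeta(\mathcal E_s\mathcal E_rf).
\end{equation}

\begin{lemma}\label{lem:mono}
Let $a\ge1$ and $b\ge2$. Unless $a=b$ is even or $(a,b)\in\{(1,2),(1,3),(3,2)\}$, there are odd $r,s\ge3$ with $\partial_s\partial_rY(a,b)\ne0$. Moreover $\partial_3Y(1,2)=3\zeta(2)$ and $\partial_5Y(3,2)=10\zeta(2)$.
\end{lemma}

\begin{proof}
Call $(k,b)$ \emph{exceptional} if $k=b$ is even or $(k,b)\in\{(1,2),(1,3)\}$. For any other pair, let $r$ be the least odd integer greater than $k$ if $k<b$, and the least odd integer not less than $b$ if $k\ge b$. Then $3\le r\le k+b-2$, and $e_r(k,b)\ne0$ by the following check.
\begin{itemize}
\item For $k<b$, it is $-1$ if $k=1$, at least $k$ if $k$ is even, and at most $1-\binom{k+1}2$ if $k\ge3$ is odd.
\item For $k\ge b$, it is $1$ if $b$ is odd and $-b$ if $b$ is even.
\end{itemize}
Choose $r$ in this way for $(a,b)$. If $(a+b-r,b)$ is not exceptional, choose $s$ for it in the same way. Then \eqref{eq:EE} gives
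\[
\partial_s\partial_rY(a,b)=2\,e_r(a,b)\,e_s(a+b-r,b)\,\zeta(a+2b-r-s)\ne0 .
\]
The pair $(a+b-r,b)$ is exceptional only if $b$ is even and $a=r=b+1$. Then $b\ge4$, and we take $r=b+3$ instead. Indeed $e_{b+3}(b+1,b)=-\binom{b+2}2-\binom{b+2}3\neq0$, and $(b-2,b)$ is not exceptional.

For the last two claims we use the weight $5$ values
\begin{equation}\label{eq:w5}
\begin{array}{c|ccccc}
w&11000&10100&10010&10001&01010\\\hline
\ell_5(I(w))&2&-\frac{11}2&\frac92&-3&2
\end{array}
\end{equation}
A word and its reverse have the same value. By \eqref{eq:Dr}, $\partial_3$ maps $\zeta(1,2,2)=\zeta(2,3)$, $\zeta(1,4)$, $\zeta(3,2)$ to $3,-1,-2$ times $\zeta(2)$. Likewise $\partial_5$ maps $\zeta(3,2,2)$, $\zeta(3,4)$, $\zeta(5,2)$ to $12,-10,-4$ times $\zeta(2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Assume iii). In the second case ii) follows from Theorem \ref{thm:rib}. In the first case the sums are skew Schur functions in the $g(X_m)$, hence polynomials in even zeta values, and ii) follows as well. Clearly ii) implies i).

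Assume i), and normalize $f=x^a+\cdots$ and $g=x^b+\cdots$. The lowest weight part of $W(f,g)$ is $Y(a,b)$. By Lemma \ref{lem:mono}, either $a=b$ is even or $(a,b)=(1,3)$.

\smallskip
\emph{The case $a=b$ even.} Suppose there is an $n$ such that $f_n\ne g_n$, or such that $n$ is odd and $g_n\ne0$. Take the smallest one; then $n>b$. We have
\[
W(f,g)=W(f-g,g)+\tfrac13\big(\zeta(g)^3-\zeta(g^3)\big).
\]
Modulo $\Q\,\zeta(2b+n)$, the part of weight $2b+n$ is
\[
(f_n-g_n)\,Y(n,b)+g_n\,\zeta(b)^2\zeta(n).
\]
Every $\partial_s\partial_r$ kills the second term, and so does $\partial_5$ if $(n,b)=(3,2)$. Lemma \ref{lem:mono} gives $f_n=g_n$. So $n$ is odd and $g_n\ne0$, and applying $\partial_n$ contradicts i). Hence $f=g$ is even.

\smallskip
\emph{The case $(a,b)=(1,3)$.} Put $u=g_5$, $\tilde f=x/(1-ux^2)$ and $\tilde g=x^3/(1-ux^2)$. Suppose $(f,g)\ne(\tilde f,\tilde g)$, and write
\[
f-\tilde f=c\,x^{1+j}+\cdots,\qquad g-\tilde g=d\,x^{3+j}+\cdots
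\]
with $j\ge1$ and $(c,d)\ne(0,0)$. The part of weight $7+j$ of $W(f,g)-W(\tilde f,\tilde g)$ is $U=c\,Y(1+j,3)+d\,Y'$. Here $Y'$ is the sum of the two hooks with white entry $1$ and black entries $3$ and $3+j$. By i) and Theorem \ref{thm:rib}, $U\in\Q\,\zeta(7+j)$.

Linearize \eqref{eq:EE} at $(x,x^3)$, where every $\mathcal E_rf$ vanishes. For odd $r$ with $3\le r\le j+2$ this gives
\[
0=\partial_3\partial_rU=2\big(c\,e_r(1+j,3)+d\,e_r(1,3+j)\big)\,e_3(4+j-r,3)\,\zeta(4+j-r).
\]
We have $e_3(k,3)\in\{1,3\}$ for $k\ge2$, so the first bracket vanishes. For $j\ge2$, the choice $r=3$ gives $c=d$. If $j=2$, then $d=0$ by the choice of $u$. If $j\ge3$, the choice $r=5$ gives $d=10c$ for $j=3$ and $d=6c$ for $j\ge4$. In all these cases $c=d=0$.

It remains to treat $j=1$, where
\begin{align*}
Y(2,3)&=2\zeta(2,3,3)+\zeta(2,6)+\zeta(5,3),\\
Y'&=2\zeta(1,3,4)+2\zeta(1,4,3)+2\zeta(1,7)+\zeta(5,3)+\zeta(4,4).
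\end{align*}
From \eqref{eq:Dr}, \eqref{eq:w5} and $\zeta(1,2)=\zeta(3)$ we find
\[
{\small\begin{array}{c|ccccccc}
&(2,3,3)&(2,6)&(5,3)&(1,3,4)&(1,4,3)&(1,7)&(4,4)\\\hline
\partial_3&3\zeta(2,3)&2\zeta(5)&\zeta(5)&-\zeta(1,4)&\zeta(1,4)-\zeta(2,3)&-\zeta(5)&0\\
\partial_5/\zeta(3)&-10&4&6&-\frac{29}2&15&-1&0
\end{array}}
\]
So $\partial_3U=(3c-d)\big(2\zeta(2,3)+\zeta(5)\big)$ and $\partial_5U=5(d-2c)\zeta(3)$. Both vanish, and again $c=d=0$. This contradiction proves $(f,g)=(\tilde f,\tilde g)$.
\end{proof}

\section{Observations and discussion}\label{sec:disc}

{\bf The limit $q\to1$:} Put $q=e^{-h}$. As $h\to0$, the function $h^k\varphi_k(m)$ tends to $2m^{-k}$ for odd $k$ and to $m^{-k}$ for even $k$. We have $h\varphi_1(m)\le(2+hm)/m$, and $(2+hm)^Rh^k\varphi_k(m)\le C_{k,R}\,m^{-k}$ for $k\ge2$ and every $R$. Each summation variable is bounded by the variable of some corner, so dominated convergence applies. The $q$-analogue therefore implies \eqref{eq:main} without any use of special functions or integrals. The factor $4^{-n}$ appears because the left-hand side has $2n+1$ odd entries and the right-hand side has one.

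\medskip\noindent
{\bf Columns:} Multiply the first congruence in \eqref{eq:Mq} by $\prod_m(1-u\varphi_2(m))$ and let $N\to\infty$. This shows that the sum of $\zeta_q$ over all ways of inserting $j$ twos into $\{1,3\}^n$ equals the corresponding sum for $\{4\}^n$. It is a $q$-analogue of the Bowman--Bradley theorem, and it contains $\zeta_q(\{1,3\}^n)=\zeta_q(\{4\}^n)$.

\medskip\noindent
{\bf Ap\'ery-like series:} In the real case $\sum_nB(n)(4z)^n=\sum_m m/(m^4-um^2-z)$. This is the generating function for which Cohen conjectured, and Bradley and Rivoal proved, an Ap\'ery-like expansion (see \cite{HP}).

\medskip\noindent
{\bf Converses for real numbers:} Theorems \ref{thm:shapes} and \ref{thm:weights} hold for real values if the period map is injective, as is conjectured. We do not prove the real versions. Already the exclusion of $Y(1,2)=3\zeta(2)\zeta(3)-\frac92\zeta(5)$ amounts to the irrationality of $\zeta(2)\zeta(3)/\zeta(5)$.

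\end{document}
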